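\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\inv}{^{-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\seg}[3]{\langle #1;#2,#3\rangle}

\begin{document}

\title[Fundamental groups of $k$-graphs by rounding]
{Fundamental groups and coverings of higher-rank graphs by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaliszewski, Kumjian, Quigg and Sims
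that a higher-rank graph and its topological realization have the same
fundamental group. We also recover their equivalence between the two categories
of coverings. Both results come from one cover of the realization by
contractible open sets, obtained by rounding coordinates to integers at a
variable threshold. No cell structure and no presentation of either group is
needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A higher-rank graph, or $k$-graph, is a category whose morphisms have degrees in
$\NN^k$ and factor uniquely according to degree. Kumjian and Pask defined these
objects in \cite{KP} in order to build $C^*$-algebras from them. Pask, Quigg and
Raeburn then developed their fundamental groupoids \cite{PQR1} and their
coverings \cite{PQR2}. In \cite[Section~6]{PQR1} they sketched an identification
of the fundamental groupoid of a $k$-graph with a reduction of that of a
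$2$-complex.

In \cite{KKQS}, Kaliszewski, Kumjian, Quigg and Sims constructed the topological
realization $X_\Lambda$ of a $k$-graph $\Lambda$, and proved that
$\pi_1(\Lambda,u)\cong\pi_1(X_\Lambda,u)$ for connected $\Lambda$
\cite[Corollary~4.5]{KKQS}. Their proof matches two presentations. On the
topological side, they show that $X_\Lambda$ is a CW-complex, and invoke the
theorems that compute the fundamental group of a graph and the effect of
attaching cells. On the algebraic side, they start from the presentation of the
fundamental groupoid in \cite[Theorem~5.5]{PQR1} and deduce one for its isotropy
groups. Kang, Pask and Webster later gave another proof of this last step
\cite{KPW}. A separate analysis of neighborhoods of cells, combined with the
classifications of algebraic and topological coverings by subgroups, shows that
$\Lambda$ and $X_\Lambda$ have equivalent categories of coverings
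\cite[Theorems 6.1 and~6.7]{KKQS}.

Here we derive these results directly from the definition of $X_\Lambda$ as a
union of boxes. Fix a threshold $a\in(0,1)$, and round a coordinate down or up
according as its fractional part is below or above $a$. The points that round to
a given vertex form a contractible open set, and as $a$ and the vertex vary these
sets cover $X_\Lambda$ (Lemma~\ref{lem:round}). They are evenly covered by the
realization of any covering of $\Lambda$ (Theorem~\ref{thm:cover}). Now send each
morphism of $\Lambda$ to the diagonal of its box. The resulting map of
fundamental groupoids is surjective because a path can be rounded piece by piece,
and it is injective because an element of the fundamental groupoid of $\Lambda$
can be read off by lifting to a covering (Theorem~\ref{thm:main}). From topology
this uses only subdivision of paths, lifting to covering spaces, and one fact
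about quotient maps. The equivalence of categories then follows from uniqueness
of lifts (Theorem~\ref{thm:equiv}).

The theorems are those of \cite{KKQS}, and our contribution is the proof.
Several of its ingredients have classical models. Our open sets play the part of
the open stars in the edge-path theorem for simplicial complexes
\cite[Section~3.6]{Spanier}, and diagonal translates of a cubical grid are a
familiar device in dimension theory. Detecting the fundamental group of a
category through coverings is the method used for classifying spaces by Quillen
\cite[Section~1]{Quillen}, following Gabriel and Zisman \cite[Appendix~I]{GZ}.
The covering associated to a groupoid action is taken from
\cite[Proposition~3.3]{PQR2}. Our proofs assume none of the results mentioned in
this introduction.

\section{Background}\label{sec:background}

We order $\RR^k$ coordinatewise, and apply the floor $\fl{t}$ and ceiling
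$\ce{t}$ coordinatewise. For $m\le n$ in $\NN^k$, the \emph{box} $[m,n]$ is
$\{t\in\RR^k:m\le t\le n\}$.

A \emph{$k$-graph} is a small category $\Lambda$ with a functor
$d:\Lambda\to\NN^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one
factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. As in \cite{PQR2},
we do not insist on countability (but see Remark~\ref{rmk:countable}). The
objects, or \emph{vertices}, are identified with the elements of
$\Lambda^0=d\inv(0)$. We write $r$ and $s$ for range and source, so that $\mu\nu$
is defined when $s(\mu)=r(\nu)$. For $m\le n\le d(\lambda)$ in $\NN^k$, let
$\lambda(m,n)$ be the middle term in the factorization of $\lambda$ with degrees
$m$, $n-m$ and $d(\lambda)-n$, and let $\lambda(n)$ be the vertex $\lambda(n,n)$.
A \emph{morphism} of $k$-graphs is a degree-preserving functor, and $\Lambda$ is
\emph{connected} if any two vertices are joined by a finite zigzag of elements of
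$\Lambda$.

The \emph{fundamental groupoid} $\GG(\Lambda)$ is obtained by formally inverting
every element of $\Lambda$ \cite[Section~3]{PQR1}. It has unit space $\Lambda^0$,
it is generated by the image of $\Lambda$, and each functor from $\Lambda$ to a
groupoid factors uniquely through it. We denote the image of $\lambda$ in
$\GG(\Lambda)$ by $\lambda$ again. The \emph{fundamental group} at $u\in\Lambda^0$
is $\pi_1(\Lambda,u)=u\GG(\Lambda)u$.

A \emph{covering} of $\Lambda$ is a surjective morphism $p:\Omega\to\Lambda$ that
maps $r\inv(w)$ bijectively onto $r\inv(p(w))$, and $s\inv(w)$ bijectively onto
$s\inv(p(w))$, for every $w\in\Omega^0$. We call $\omega$ a \emph{lift} of
$p(\omega)$. Lifting $\lambda(0,n)$ from its source and $\lambda(n,d(\lambda))$
from its range shows that
\begin{equation}\label{eq:lift}
\text{if $p(w)=\lambda(n)$, then $\lambda$ has exactly one lift $\omega$ with
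$\omega(n)=w$.}
\end{equation}

Suppose that $\GG(\Lambda)$ acts on the right of a set $V$, with surjective
anchor map $\sigma:V\to\Lambda^0$. Thus $yg$ is defined when $\sigma(y)=r(g)$,
and then $\sigma(yg)=s(g)$. The set
$V*\Lambda=\{(y,\lambda)\in V\times\Lambda:\sigma(y)=r(\lambda)\}$ is a category
with object set $V$ under
\[
r(y,\lambda)=y,\qquad s(y,\lambda)=y\lambda,\qquad
(y,\mu)(y\mu,\nu)=(y,\mu\nu).
\]
Factorizations of $(y,\lambda)$ correspond bijectively to those of $\lambda$, so
$d(y,\lambda)=d(\lambda)$ makes $V*\Lambda$ a $k$-graph. The projection
$V*\Lambda\to\Lambda$ is a covering: the unique lift of $\lambda$ with range $y$
is $(y,\lambda)$, and the unique lift with source $y$ is $(y\lambda\inv,\lambda)$.

For a space $X$, let $\Pi(X)$ be the groupoid of homotopy classes of paths with
fixed endpoints. The product $cc'$ means $c$ followed by $c'$, so the range of a
class is its initial point. For $A\subseteq X$, let $\Pi(X,A)$ consist of the
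classes with both endpoints in $A$. Covering maps are taken to be surjective. We
use two standard facts.
\begin{enumerate}
\item[(T1)] If $f:Z\to X$ is a quotient map and $U\subseteq X$ is open, then
$f\times\mathrm{id}:f\inv(U)\times[0,1]\to U\times[0,1]$ is a quotient map
\cite[Proposition~A.17]{Hatcher}.
\item[(T2)] If $q:Y\to X$ is a covering map, then a continuous map from a box to
$X$ has exactly one continuous lift taking a prescribed value, in the appropriate
fiber, at one point. Homotopic paths have homotopic lifts when the initial points
agree \cite[Propositions 1.30, 1.33 and~1.34]{Hatcher}.
\end{enumerate}
By (T2), $\Pi(X)$ acts on the right of $Y$: the point $y\cdot c$ is the endpoint
of the lift, starting at $y$, of any path in the class $c$.

\section{The topological realization and rounding}\label{sec:realization}

\begin{defn}[{\cite[Section~3]{KKQS}}]
The \emph{topological realization} $X_\Lambda$ of a $k$-graph $\Lambda$ is the
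quotient of $\bigsqcup_{\lambda\in\Lambda}\{\lambda\}\times[0,d(\lambda)]$ in
which $(\lambda,t)$ and $(\mu,t')$ are identified exactly when
\[
\lambda(\fl{t},\ce{t})=\mu(\fl{t'},\ce{t'})\quad\text{and}\quad
t-\fl{t}=t'-\fl{t'}.
\]
We write $[\lambda,t]$ for the class of $(\lambda,t)$.
\end{defn}

Floors and ceilings commute with integer translations, so
\begin{equation}\label{eq:box}
[\lambda,m+t]=[\lambda(m,n),t]\qquad
\text{for $m\le n\le d(\lambda)$ and $t\in[0,n-m]$.}
\end{equation}
We regard $\Lambda^0$ as a subset of $X_\Lambda$ through the injection
$v\mapsto[v,0]$. Then $[\lambda,n]=\lambda(n)$ for each integer point $n$ of
$[0,d(\lambda)]$.

For $a\in(0,1)$ let $C_a$ be the open cube $(a-1,a)^k$. Its translates $n+C_a$,
for $n\in\ZZ^k$, are mutually disjoint. If $t\in n+C_a$, we define the
\emph{rounding} of $t$ at $a$ to be $t^a=n$. So $t^a$ is defined unless some
coordinate of $t$ has fractional part $a$, and it satisfies
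$\fl{t}\le t^a\le\ce{t}$. For $v\in\Lambda^0$ put
\[
U_{a,v}=\{[\lambda,t]:\text{$t^a$ is defined and }\lambda(t^a)=v\}.
\]

\begin{lem}\label{lem:round}
Let $\Lambda$ be a $k$-graph and let $a\in(0,1)$.
\begin{enumerate}
\item Whether $t^a$ is defined depends only on the point $x=[\lambda,t]$. If it
is defined, then the path
\[
h_{a,x}(\tau)=[\lambda,(1-\tau)t+\tau t^a]\qquad(0\le\tau\le1)
\]
depends only on $a$ and $x$, and hence so does its endpoint $\lambda(t^a)$.
\item The sets $U_{a,v}$, for $v\in\Lambda^0$, are open and mutually disjoint,
and $(x,\tau)\mapsto h_{a,x}(\tau)$ contracts $U_{a,v}$ to $v$.
\end{enumerate}
As $a$ and $v$ vary, the sets $U_{a,v}$ cover $X_\Lambda$.
\end{lem}

\begin{proof}
The segment from $t$ to $t^a$ lies in $[\fl{t},\ce{t}]$, and rounding commutes
with integer translations. So, by \eqref{eq:box}, nothing in (1) changes when
$(\lambda,t)$ is replaced by $(\lambda(\fl{t},\ce{t}),t-\fl{t})$. This pair
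depends only on $x$, which proves (1).

It follows that the $U_{a,v}$ are disjoint for fixed $a$, and that the preimage
of $U_{a,v}$ in the box of $\lambda$ is
\[
\bigsqcup_{\lambda(n)=v}(n+C_a)\cap[0,d(\lambda)].
\]
Each piece of this union is open in the box, so $U_{a,v}$ is open. Each piece is
also convex and contains its point $n$, and on it our homotopy is the image of
the linear contraction to $n$. Thus the homotopy stays in $U_{a,v}$, and it is
continuous by (T1). Finally, a given $t$ can be rounded at all but at most $k$
values of $a$.
\end{proof}

\begin{example}
For $\Lambda=\NN^k$, the realization is the torus $\RR^k/\ZZ^k$. There is one
vertex $v$, and $U_{a,v}$ is the open cube left after cutting the torus along the
$k$ subtori $t_i=a$. Changing $a$ moves the cuts.
\end{example}

\section{Functoriality and coverings}\label{sec:coverings}

A morphism $\varphi:\Omega\to\Lambda$ of $k$-graphs satisfies
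$\varphi(\omega(m,n))=\varphi(\omega)(m,n)$. Hence
$\wt\varphi([\omega,t])=[\varphi(\omega),t]$ defines a continuous map
$\wt\varphi:X_\Omega\to X_\Lambda$, and realization is a functor.

\begin{thm}\label{thm:cover}
Let $p:\Omega\to\Lambda$ be a covering. Then $\wt p$ is a covering map, and each
$U_{a,v}$ is evenly covered, with sheets $U_{a,w}$ for $w\in p\inv(v)$.
\end{thm}

\begin{proof}
We first check that, for every $\lambda\in\Lambda$ and $t\in[0,d(\lambda)]$,
\begin{equation}\label{eq:fiber}
\wt p\inv([\lambda,t])=\{[\omega,t]:p(\omega)=\lambda\}.
\end{equation}
One inclusion is clear. Suppose that $[p(\eta),t']=[\lambda,t]$, and use
\eqref{eq:lift} to choose a lift $\omega$ of $\lambda$ with
$\omega(\fl{t})=\eta(\fl{t'})$. Then $\omega(\fl{t},\ce{t})$ and
$\eta(\fl{t'},\ce{t'})$ lift the same element and have the same range, so they
are equal. Thus $[\eta,t']=[\omega,t]$, proving \eqref{eq:fiber}.

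In particular $\wt p$ is surjective. It is also open: if $W\subseteq X_\Omega$ is
open, then by \eqref{eq:fiber} the preimage of $\wt p(W)$ in the box of $\lambda$
is the open set $\bigcup_{p(\omega)=\lambda}\{t:[\omega,t]\in W\}$.

By Lemma~\ref{lem:round}, $\wt p\inv(U_{a,v})$ is the disjoint union of the open
sets $U_{a,w}$ with $p(w)=v$. By \eqref{eq:fiber}, the preimages in $U_{a,w}$ of
a point $[\lambda,t]\in U_{a,v}$ are the points $[\omega,t]$ with
$p(\omega)=\lambda$ and $\omega(t^a)=w$. By \eqref{eq:lift} there is exactly one.
So $\wt p:U_{a,w}\to U_{a,v}$ is a continuous open bijection.
\end{proof}

Taking $\lambda=v$ in \eqref{eq:fiber} shows that the fiber of $\wt p$ over a
vertex $v$ is the set of vertices $p\inv(v)$.

\section{The fundamental group}\label{sec:fundamental}

For $t,t'\in[0,d(\lambda)]$, let $\seg{\lambda}{t}{t'}\in\Pi(X_\Lambda)$ be the
class of the path $\tau\mapsto[\lambda,(1-\tau)t+\tau t']$. Boxes are convex, so
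\begin{equation}\label{eq:convex}
\seg{\lambda}{t}{t'}\seg{\lambda}{t'}{t''}=\seg{\lambda}{t}{t''}.
\end{equation}
Put $\theta(\lambda)=\seg{\lambda}{0}{d(\lambda)}$. By \eqref{eq:box} we have
$\theta(\lambda(m,n))=\seg{\lambda}{m}{n}$, so $\theta$ is a functor by
\eqref{eq:convex}. It therefore induces a homomorphism
\[
\theta:\GG(\Lambda)\to\Pi(X_\Lambda,\Lambda^0)
\]
that is the identity on units. For any two integer points $m,n$ of
$[0,d(\lambda)]$, comparable or not, \eqref{eq:convex} gives
\begin{equation}\label{eq:lattice}
\seg{\lambda}{m}{n}=\theta\big(\lambda(0,m)\inv\lambda(0,n)\big).
\end{equation}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
For every $k$-graph $\Lambda$, the map
$\theta:\GG(\Lambda)\to\Pi(X_\Lambda,\Lambda^0)$ is an isomorphism of groupoids.
In particular, for each $u\in\Lambda^0$ it restricts to an isomorphism
\[
\pi_1(\Lambda,u)\cong\pi_1(X_\Lambda,u).
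\]
\end{thm}

\begin{proof}
\emph{Surjectivity.} Let $c$ be the class of a path between two vertices. By
compactness we can write $c=c_1\cdots c_N$, where $c_j$ is the class of a path
from $x_{j-1}$ to $x_j$ inside some $U_{a_j,v_j}$. For $x$ in this set, let
$h_j(x)$ be the class of $h_{a_j,x}$. The set is contractible, so
$c_j=h_j(x_{j-1})h_j(x_j)\inv$. Since $x_0$ and $x_N$ are vertices, $h_1(x_0)$
and $h_N(x_N)$ are units. Hence
\[
c=\prod_{j=1}^{N-1}h_j(x_j)\inv h_{j+1}(x_j).
\]
If $x_j=[\lambda,t]$, then the $j$th factor is
\[
\seg{\lambda}{t}{t^{a_j}}\inv\seg{\lambda}{t}{t^{a_{j+1}}}
=\seg{\lambda}{t^{a_j}}{t^{a_{j+1}}},
\]
which lies in the image of $\theta$ by \eqref{eq:lattice}.

\emph{Injectivity.} Let $\GG(\Lambda)$ act on $V=\GG(\Lambda)$ by right
multiplication, with anchor map $s$. By Theorem~\ref{thm:cover}, $X_{V*\Lambda}$
is a covering space of $X_\Lambda$. The path
$\tau\mapsto[(y,\lambda),\tau d(\lambda)]$ runs from $y$ to $y\lambda$ and lifts
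the path defining $\theta(\lambda)$. So $y\cdot\theta(\lambda)=y\lambda$. Since
$\Lambda$ generates $\GG(\Lambda)$, it follows that
\begin{equation}\label{eq:monodromy}
y\cdot\theta(g)=yg\qquad\text{for $y\in V$ and $g\in s(y)\GG(\Lambda)$.}
\end{equation}
Taking $y$ to be the unit $r(g)$ recovers $g$ from $\theta(g)$.
\end{proof}

\begin{rmk}
On an edge $e$ of $\Lambda$, the map $\theta$ gives the class of the
corresponding $1$-cell of $X_\Lambda$. So our isomorphism is the one induced by
the $1$-skeletons, as in \cite[Corollary~4.5]{KKQS}. It is natural for morphisms
$\varphi$ of $k$-graphs, as in \cite[Lemma~5.6]{KKQS}, because
$\wt\varphi_*(\theta(\lambda))=\theta(\varphi(\lambda))$ by definition.
\end{rmk}

\begin{cor}\label{cor:connected}
A $k$-graph $\Lambda$ is connected if and only if $X_\Lambda$ is connected.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:round}, the path components of $X_\Lambda$ are open and each
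contains a vertex. By Theorem~\ref{thm:main}, two vertices lie in the same path
component exactly when an element of $\GG(\Lambda)$ joins them.
\end{proof}

\section{The category of coverings}\label{sec:equivalence}

Let $\mathbf{AlgCov}(\Lambda)$ be the category of coverings of $\Lambda$ and
$k$-graph morphisms over $\Lambda$. Let $\mathbf{TopCov}(X_\Lambda)$ be the
category of covering spaces of $X_\Lambda$ and continuous maps over $X_\Lambda$.
A covering of $\Lambda$ is \emph{universal} if it is connected and admits a
morphism to every connected covering of $\Lambda$.

\begin{thm}\label{thm:equiv}
For every $k$-graph $\Lambda$, realization is an equivalence from
$\mathbf{AlgCov}(\Lambda)$ to $\mathbf{TopCov}(X_\Lambda)$, and it restricts to
an equivalence between the connected coverings. If $(\Omega,p)$ is universal,
then $X_\Omega$ is simply connected, and so is a universal cover of $X_\Lambda$.
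\end{thm}

\begin{proof}
\emph{Realization is full and faithful.} Let $(\Omega,p)$ and $(\Gamma,q)$ be
coverings, and let $\psi:X_\Omega\to X_\Gamma$ be a continuous map over
$X_\Lambda$. It preserves fibers, so it takes vertices to vertices. A morphism
$\varphi$ over $\Lambda$ with $\wt\varphi=\psi$ must send $\omega$ to the lift of
$p(\omega)$ with range $\psi(r(\omega))$. Define $\varphi$ by this rule. The maps
$t\mapsto\psi([\omega,t])$ and $t\mapsto[\varphi(\omega),t]$ both lift
$t\mapsto[p(\omega),t]$ and agree at $0$, so they are equal by (T2). At
$t=d(\omega)$ this gives $s(\varphi(\omega))=\psi(s(\omega))$. Hence, for
composable $\omega$ and $\eta$, the product $\varphi(\omega)\varphi(\eta)$ is
defined. It lifts $p(\omega\eta)$ and has range $\psi(r(\omega))$, so it equals
$\varphi(\omega\eta)$. Thus $\varphi$ is a morphism, and $\wt\varphi=\psi$.

\emph{Realization is essentially surjective.} Let $q:Y\to X_\Lambda$ be a
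covering map. Let $\GG(\Lambda)$ act on $V=q\inv(\Lambda^0)$ by
$yg=y\cdot\theta(g)$, and let $p:\Omega=V*\Lambda\to\Lambda$ be the associated
covering. For $\omega=(y,\lambda)$, let $f_\omega:[0,d(\lambda)]\to Y$ be the
lift of $t\mapsto[\lambda,t]$ with $f_\omega(0)=y$. At an integer point $m$ we
have $f_\omega(m)=y\cdot\theta(\lambda(0,m))=\omega(m)$. So \eqref{eq:box} and
(T2) give
\[
f_\omega(m+t)=f_{\omega(m,n)}(t)\qquad
\text{for $m\le n\le d(\omega)$ and $t\in[0,n-m]$.}
\]
In particular $f_\omega(t)=f_{\omega(\fl{t},\ce{t})}(t-\fl{t})$. Therefore
$f([\omega,t])=f_\omega(t)$ defines a continuous map $f:X_\Omega\to Y$ with
$q\circ f=\wt p$. This map is the identity on $V$, so it is bijective on the
fibers over vertices. It commutes with path lifting, and every point of
$X_\Lambda$ is joined to a vertex, so it is bijective on all fibers. It is open,
because locally it is $\wt p$ followed by a local inverse of $q$. Hence $f$ is an
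isomorphism of covering spaces.

Connected coverings correspond to connected coverings by
Corollary~\ref{cor:connected}.

Finally, suppose that $(\Omega,p)$ is universal. Then $\Lambda$ is connected. Fix
$u\in\Lambda^0$, and let $\GG(\Lambda)$ act on $V=u\GG(\Lambda)$ by right
multiplication. The covering $V*\Lambda$ is connected because $\Lambda$ generates
$\GG(\Lambda)$, so there is a morphism $\varphi:\Omega\to V*\Lambda$ over
$\Lambda$. Let $\gamma$ be a loop in $X_\Omega$ at a vertex $w$. By
Theorem~\ref{thm:main}, the class of $\wt p\circ\gamma$ is $\theta(g)$ for some
$g$. Its lift $\wt\varphi\circ\gamma$ is a loop at $y=\varphi(w)$, so $yg=y$ as
in \eqref{eq:monodromy}, and $g$ is a unit. Thus $\wt p\circ\gamma$ is
null-homotopic, and by (T2) so is $\gamma$.
\end{proof}

\begin{rmk}\label{rmk:countable}
In \cite{KKQS}, $k$-graphs are countable and coverings are connected. If
$\Lambda$ is countable, then each vertex of a covering is the range or source of
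only countably many elements, so every connected covering is countable. Hence
Theorem~\ref{thm:equiv} contains \cite[Theorem~6.7]{KKQS} under the conventions
of that paper.
\end{rmk}

\end{document}
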